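\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbT}{\mathbb T}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Relatively-periodic solutions of planetary systems with satellites:
unbounded periods and independent small parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The planar $N+1$ body problem is considered for a Sun, planets and satellites.
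Kudryavtseva found $2^{N-2}$ symmetric relatively-periodic solutions near the
circular motions with a given resonant collection of frequencies. In her theorem
the period is bounded in terms of the ratio of months to years, and the masses
must be small in terms of this ratio and of the period. We replace these
restrictions by a single smallness condition. It does not involve the period, it
imposes no relation between the three small parameters, and it allows arbitrary
mass ratios among the planets and among the satellites. Under this condition, for
every period of at least a year, the $2^{N-2}$ solutions exist for all resonant
collections outside a set of small relative measure. The exceptional set cannot
be removed. Invariant $N$-dimensional tori are obtained under the same condition.
\end{abstract}

\section{Introduction}

The subject of this paper is the planar $N+1$ body problem, $N\ge2$, in which
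planets revolve about a Sun and satellites revolve about the planets. It has three
small parameters: the mass $\mu$ of the planets relative to the Sun, the mass $\nu$
of the satellites relative to their planets, and the ratio $\varpi$ of a month to
a year. In the first approximation the bodies move on independent Kepler orbits.
We ask which collections of circular orbits are followed, for all time, by true
solutions that are periodic in a rotating frame.

Kudryavtseva \cite[Theorem 2.1]{K} proved that a nondegenerate resonant collection
of frequencies gives rise to $2^{N-2}$ symmetric solutions of this kind. Her
theorem extends results of Poincar\'e \cite{P} and Moulton \cite{Mo}, and of
Krasinsky and Tkhai (see the references in \cite{K}). It is proved by continuation
at a fixed period, which leaves three restrictions.
\begin{enumerate}
\item The bounds on $\mu$ and $\nu$ are chosen after $\varpi$, and in the proof
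also after the period and the collection (see \cite[Theorem 3.1]{K}).
\item If satellites are present, the nondegeneracy conditions force the period to
be at most $\mathrm{const}\cdot\varpi^{-2}$ years.
\item The bounds depend on the ratios of the masses of the planets, and of the
satellites. Asteroids and ring particles are excluded.
\end{enumerate}

Our main result, Theorem \ref{th:main}, has none of these restrictions. One
inequality $\max(\mu,\nu,\varpi)\le\eps_0$ gives the $2^{N-2}$ solutions for all
periods $T\ge1$ at once, and for all but a small proportion of the resonant
collections of each period. Thus one fixed system has at least
$\mathrm{const}\cdot T^{N-1}$ families of such solutions with period $T$, for every
large $T$. One would like to have this for every nondegenerate collection, but
that statement is false (Theorem \ref{th:gap}). For an individual collection we
record what continuation gives with the exact nondegeneracy condition and without
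a bound on the period (Theorem \ref{th:indiv}).

The closest results on long periods concern systems without satellites. Biasco,
Chierchia and Valdinoci \cite{BCV} constructed $N$-dimensional elliptic tori in the
planar planetary problem. Berti, Biasco and Valdinoci \cite{BBV} and Biasco and
Coglitore \cite{BC} found periodic orbits accumulating on elliptic tori, following
an idea of Conley and Zehnder \cite{CZ}. We use that idea too. Fontaine and
Garc\'ia-Azpeitia \cite{FG} obtained relatively-periodic solutions by replacing the
bodies of a central configuration by small rotating clusters. Recently Qin and Li
\cite{QL} obtained tori of maximal frequency rank for arbitrary masses, by an
inductive construction with widely separated scales. Here the planets have
comparable orbits, and so do the satellites of each planet. To our knowledge,
neither the uniformity in all the parameters nor the estimate of the proportion of
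realized collections has been proved before.

We do not study stability, or satellites of satellites. We do not compute
$\eps_0$, and Theorem \ref{th:main} does not decide whether a prescribed collection
is exceptional.

The results are stated in \S\ref{sec:res}. In \S\ref{sec:abs} we prove two theorems
on reversible systems whose frequencies may have very different sizes. In
\S\ref{sec:red} the $N+1$ body problem is reduced to such a system. The main
results are derived in \S\ref{sec:der}.

\section{Setting of the problem, main results and method}\label{sec:res}

\subsection{Setting of the problem}

We identify the plane with $\bbC$. The gravitational constant and the mass of the
Sun equal $1$, and the Sun is at the point $r_0$. There are $n\ge1$ planets, and the
$i$th planet has $n_i\ge0$ satellites, so that $N=n+\sum n_i$. The $i$th planet has
position $r_{i0}$ and mass $m_{i0}>0$. Its satellites have positions $r_{ij}$ and
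masses $m_{ij}>0$, $1\le j\le n_i$. Let $M_i=\sum_{j\ge0}m_{ij}$, and let
$\mathbf c_i$ be the centre of mass of these $n_i+1$ bodies. Put
\[
\mu=\begin{cases}\max_iM_i,&n\ge2,\\0,&n=1,\end{cases}\qquad
\nu_i=\begin{cases}\max_{j\ge1}m_{ij}/M_i,&n_i\ge2,\\0,&n_i\le1,\end{cases}\qquad
\nu=\max_i\nu_i .
\]
Thus smallness of $\mu$ and $\nu$ does not restrict the mass of a lone planet or of
a lone satellite. For $\varpi>0$ we describe the configuration, up to translation,
by the $N$ vectors
\begin{equation}\label{eq:x}
x_{i0}=\frac{\mathbf c_i-r_0}{(1+M_i)^{1/3}},\qquad
x_{ij}=\frac{r_{ij}-r_{i0}}{(\varpi^2M_i)^{1/3}}\quad(j\ge1).
\end{equation}

Fix $c\in(0,1/N)$ and let $\varpi<c$. Let $\cD\subset\bbR^N$ be the set of
\emph{collections of frequencies} $\omega=(\omega_{ij})$, where
$\omega_{i0}=\Omega_{i0}$, $\omega_{ij}=\Omega_{ij}/\varpi$ for $j\ge1$, and
\begin{equation}\label{eq:D}
c\le|\Omega_{ij}|\le1,\qquad
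\bigl||\Omega_{i0}|-|\Omega_{i'0}|\bigr|\ge c,\qquad
\bigl||\Omega_{ij}|-|\Omega_{ij'}|\bigr|\ge c
\end{equation}
for $i\ne i'$ and, in the last inequality, $1\le j<j'$. All directions of
revolution are allowed. The volume of $\cD$ is of order $\varpi^{n-N}$. Our unit of
time is a year, up to a bounded factor, whereas that of \cite{K} is a month. When
convenient we number the pairs $(i,j)$ from $1$ to $N$, with
$\omega_1=\omega_{10}$. We write $\one=(1,\dots,1)$.

The \emph{generating motions} are
\[
x^\beta_{ij}(t)=|\Omega_{ij}|^{-2/3}e^{\ii(\beta_{ij}+\omega_{ij}t)},\qquad
\beta\in\bbT^N=(\bbR/2\pi\bbZ)^N .
\]
A solution $x(t)$ is \emph{$\delta$-close} to $x^\beta$ if
$|x_{ij}-x_{ij}^\beta|+|\dot x_{ij}-\dot x^\beta_{ij}|/|\omega_{ij}|\le\delta$ for
all $i,j$ and all $t\in\bbR$.

A solution is \emph{symmetric and $(T,\alpha)$-periodic} if
\begin{equation}\label{eq:per}
x(-t)=\overline{x(t)},\qquad x(t+T)=e^{\ii\alpha}x(t).
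\end{equation}
Equivalently, at the times $0$ and $T/2$ all bodies lie on the lines $\bbR$ and
$e^{\ii\alpha/2}\bbR$ respectively, with velocities orthogonal to these lines. The
solution is \emph{nondegenerate} if its variational equations have no nonzero
solution satisfying \eqref{eq:per}. By the implicit function theorem, applied to
this boundary value problem, a nondegenerate solution is locally unique and belongs
to an analytic family with the two parameters $T,\alpha$.

The generating motions with $\beta\in\{0,\pi\}^N$ satisfy \eqref{eq:per}, with
$\alpha=\omega_1T$, exactly when $\omega$ belongs to the set of \emph{resonant
collections}
\[
\cR_T=\{\omega:\ \omega_l-\omega_1\in(2\pi/T)\bbZ,\ \ 2\le l\le N\}.
\]
This is a lattice of lines parallel to $\one$. We give it the measure $\mes_T$ that
equals $(2\pi/T)^{N-1}d\omega_1$ on each line. Then
$\mes_T(\cD\cap\cR_T)=(1+O(1/T))\vol\cD$, uniformly in $\varpi$. If $n\ge2$, the set
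$\cD\cap\cR_T$ is empty for $T<\pi$, so the condition $T\ge1$ below loses nothing.

\begin{Def}
A collection $\omega\in\cD\cap\cR_T$ is \emph{$\delta$-realized} if, for every
$\beta\in\{0,\pi\}^N$, there is a nondegenerate symmetric $(T,\omega_1T)$-periodic
solution that is $\delta$-close to $x^\beta$.
\end{Def}

For $\delta<1$, at least $2^{N-2}$ of these $2^N$ solutions are distinct modulo
rotations and time shifts (Lemma \ref{lem:count}).

\subsection{Main results}

\begin{The}[on relatively-periodic solutions of all periods]\label{th:main}
For any $N\ge2$, $c\in(0,1/N)$ and $\delta\in(0,1)$ there is
$\eps_0=\eps_0(N,c,\delta)>0$ such that the following holds for all masses with
$\mu,\nu\le\eps_0$ and all $\varpi\in(0,\eps_0]$.

{\rm(A)} For every $T\ge1$, all collections $\omega\in\cD\cap\cR_T$ outside a set of
measure $\mes_T$ at most $\delta\vol\cD$ are $\delta$-realized. Each of them
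therefore gives at least $2^{N-2}$ distinct symmetric relatively-periodic solutions,
and each of these lies in an analytic two-parameter family.

{\rm(B)} For all $\omega\in\cD$ outside a set of volume at most $\delta\vol\cD$, the
frequencies are rationally independent and there is an analytic invariant
$N$-torus with frequency vector $\omega$. It consists of solutions
$\delta$-close to the motions $x^\beta$, $\beta\in\bbT^N$.
\end{The}

Each line of $\cR_T$ meets $\cD$ in a set of $\omega_1$-length at most $2$. So at
least $\frac12(1-\delta-O(1/T))(T/2\pi)^{N-1}\vol\cD$ of the lines contain realized
collections. This is the count mentioned in the introduction.

For the next theorem, let $g_{ij}$ be the rate of precession of the pericentre for
Hill's variational orbit with frequencies $\omega_{i0},\omega_{ij}$. Its definition
is recalled in \S\ref{sub:indiv}. By classical lunar theory,
\begin{equation}\label{eq:g}
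g_{ij}=\frac34\,\frac{\omega_{i0}^2}{\omega_{ij}}+O(\varpi^2).
\end{equation}

\begin{The}[on an individual collection]\label{th:indiv}
There are $\varpi_0,C>0$, depending on $N$ and $c$, with the following property. Let
$\varpi\le\varpi_0$, $T>0$, $\omega\in\cD\cap\cR_T$ and $\alpha=\omega_1T$. Suppose
that
\begin{equation}\label{eq:nd}
\alpha\notin2\pi\bbZ,\qquad \alpha-g_{ij}T\notin2\pi\bbZ\quad(1\le i\le n,\ 1\le j\le n_i).
\end{equation}
Then $\omega$ is $C\varpi^2$-realized as soon as $\max_iM_i$ and $\nu$ are below a
positive bound depending on $\varpi$, $T$ and $\omega$.
\end{The}

The method here is that of \cite{K}. The difference is that \eqref{eq:nd} excludes
finitely many values of $\alpha$ modulo $2\pi$, whereas \cite{K} excludes intervals
of length of order $\varpi^2T$, which cover the circle when $T$ is large. (The
coefficient printed in \cite{K} in place of the classical $3/4$ in \eqref{eq:g} is
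$1/4$.)

\begin{The}[on the width of a gap]\label{th:gap}
There are absolute constants $c_0,\delta_0>0$ with the following property. Let
$N=n=2$ and $M_1\le M_2=\mu\le\delta\le\delta_0$. If
\[
3/4\le\omega_1\le1,\qquad |\omega_1-2\omega_2|<c_0\mu/\delta ,
\]
then no solution, periodic or not, is $\delta$-close to a generating motion with
frequencies $\omega_1,\omega_2$.
\end{The}

That continuation fails at the exact resonance $2:1$ was known to Poincar\'e, and
nonexistence there is proved in \cite[Theorem 2.3]{K}. Theorem \ref{th:gap} gives
the gap a positive width. For $c\le1/4$ and all large $T$, the exceptional set in
Theorem \ref{th:main}(A) thus has measure at least $\mathrm{const}\cdot\mu/\delta$.
In particular it contains collections satisfying \eqref{eq:nd}. So the bound on the
masses in Theorem \ref{th:indiv}, or in \cite[Theorem 2.1]{K}, must depend on the
collection.

\subsection{Method of constructing the solutions}

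We use a Kolmogorov--Moser iteration for reversible systems (see \cite{Mos,Se}).
The normal frequencies are kept as a matrix, and the small divisors are estimated
through determinants, as in work on multiple normal frequencies such as \cite{Y}.
The estimates are arranged so that neither the size of the frequencies nor the size
of the matrix enters them. Since the symplectic form is not used, no ratio of
masses enters either.

The iteration is applied twice. First it is applied to each satellite system alone,
and stopped when the error is $O(\varpi^3)$. Then the deviations of the satellites
are divided by $\varpi$, and the solar tide is removed by an explicit substitution.
The whole problem becomes a small perturbation in the slow time, and the iteration
is applied again. This time it is stopped when the error is a large negative power
of $T$, and the periodic solutions are found by contraction.

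\section{A class of reversible systems with slow and fast variables}\label{sec:abs}

\subsection{Statement of the theorems}

Let $\theta\in\bbT^d$, $w=(I,\xi,\eta)\in\bbR^{3d}$ and $z=\xi+\ii\eta$. For a
$d\times d$ matrix $A$ put $\widehat A(I,\xi,\eta)=(0,-A\eta,A\xi)$. For real $A$,
the equation $\dot w=\widehat Aw$ means $\dot I=0$, $\dot z=\ii Az$. Let $R_\varphi$
and $S$ be the maps $(I,z)\mapsto(I,e^{\ii\varphi}z)$ and $(I,z)\mapsto(I,\bar z)$,
regarded as real linear maps of $w$. We consider systems
\begin{equation}\label{eq:sys}
\dot\theta=\omega+I+F(\theta,w,\omega),\qquad
\dot w=\widehat A(\omega)w+G(\theta,w,\omega)
\end{equation}
with a parameter $\omega\in\bbR^d$. The system is \emph{admissible} if it is
real-analytic, is preserved by the rotations
$(\theta,w)\mapsto(\theta+\varphi\one,R_\varphi w)$, and is reversed by the
involution $(\theta,w)\mapsto(-\theta,Sw)$. A change of variables, depending on
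$\omega$, is \emph{admissible} if it is real-analytic and commutes with these maps.

Let $D(s)$ be the complex domain $\max_l|\mathrm{Im}\,\theta_l|<s$, $|w|<s$, where
$|w|$ is the Hermitian norm. Let $Q^h$ be the complex $h$-neighbourhood of a set
$Q\subset\bbR^d$. Norms of functions are suprema, and $\langle\cdot\rangle$ is the
mean over $\bbT^d$. The \emph{defect} of \eqref{eq:sys} is
\[
|F(\theta,0,\omega)|+|G(\theta,0,\omega)|+|G_w(\theta,0,\omega)|.
\]
A matrix is \emph{$\kappa$-diagonalizable} if it is diagonalized by a complex matrix
$U$ with $\|U\|\,\|U^{-1}\|\le\kappa$. This property is preserved by scalar
multiples and by direct sums.

Fix $d\ge2$, $\sigma\in(0,1]$ and $\kappa\ge1$, and put $m=9d^2$, $a=m(d+1)$,
$b=a+2$. In this section $C$ denotes constants depending only on $d,\sigma,\kappa$.

\begin{The}[on a normal form]\label{th:nf}
There are $P=P(d)\ge18b$ and $\eps_*=\eps_*(d,\sigma,\kappa)>0$ with the following
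property. Let $Q\subset\bbR^d$ be any closed cube of side at most $1$, with edges
parallel to the axes. Let \eqref{eq:sys} be admissible on $D(\sigma)\times Q^\sigma$,
let $A=A_0$ be a constant real $\kappa$-diagonalizable matrix, and let
$|F|,|G|\le\eps\le\eps_*$. Put
\[
\eps_p=\eps^{(3/2)^p},\qquad L_p=\eps_p^{-1/P},\qquad h_p=L_p^{-b}\qquad(p\ge0).
\]
Then there are compact sets $Q=Q_0\supset Q_1\supset\cdots$ with
$\vol(Q\setminus\bigcap Q_p)\le C/L_0$, and admissible changes of variables $\Phi_p$
on $D(\sigma/2)\times Q_p^{h_p}$, such that:

{\rm(a)} $\Phi_p$ transforms \eqref{eq:sys} into an admissible system with data
$A_p,F_p,G_p$ and defect at most $C\eps_p$. The quantities $|\Phi_p-\mathrm{id}|$,
$|F_p|$, $|G_p|$ and $|A_p-A_0|$ are at most $\eps^{1/2}$.

{\rm(b)} $|\partial_\omega A_p|\le\eps^{1/2}$ on $Q_p^{h_p/2}$. On the real points of
this set, $A_p-A_0$ coincides with a function $E_p$ defined on $\bbR^d$ with
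$\|E_p\|_{C^m}\le\eps^{1/2}$.

{\rm(c)} $|\widehat A_p-\widehat A_0-\langle G_w(\theta,0,\omega)\rangle|\le\eps^{4/3}$
for $p\ge1$.

{\rm(d)} Each $\omega\in\bigcap Q_p$ has rationally independent components, and the
system has an analytic invariant torus $\theta=\phi+O(\eps^{1/2})$,
$w=O(\eps^{1/2})$, $\phi\in\bbT^d$, on which $\dot\phi=\omega$.
\end{The}

The set $\cR_T\subset\bbR^d$ and the measure $\mes_T$ are defined as in
\S\ref{sec:res}. Symmetric $(T,\alpha)$-periodic solutions of \eqref{eq:sys}, and
their nondegeneracy, are defined by means of the involution and the rotations above.

\begin{The}[on symmetric relatively-periodic solutions]\label{th:per}
Under the hypotheses of Theorem {\rm\ref{th:nf}}, let $T\ge1$. For all
$\omega\in Q\cap\cR_T$ outside a set of measure $\mes_T$ at most $C/L_0$, and all
$\beta\in\{0,\pi\}^d$, the system \eqref{eq:sys} has a nondegenerate symmetric
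$(T,\omega_1T)$-periodic solution with
\[
|\theta(t)-\beta-\omega t|+|w(t)|\le C\eps^{1/2},\qquad t\in\bbR .
\]
\end{The}

What matters for us is that nothing in these theorems depends on the position of $Q$
or on the norm of $A_0$.

\subsection{A lemma on small divisors}

The norm of the inverse of a singular matrix is taken to be $\infty$.

\begin{Lem}\label{lem:det}
For any $m$ and $\kappa$ there are $\gamma,C>0$ with the following property. Let $Z$
be a $\kappa$-diagonalizable $m\times m$ matrix, let $J$ be an interval of length at
most $1$, and let $E(t)$ be a matrix function with $\|E\|_{C^m(J)}\le\gamma$. Then,
for every $X>0$, the set of $t\in J$ with $\|(t-Z-E(t))^{-1}\|>X$ has measure at
most $CX^{-1/m}$.
\end{Lem}

\begin{proof}
Take $t_0\in J$. One of the $m+1$ points $t_0,t_0+1,\dots,t_0+m$, say $t_1$, is at
distance at least $1/2$ from the spectrum of $Z$. Then $Y=(t_1-Z)^{-1}$ has norm at
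most $2\kappa$, and
\[
Y(t-Z-E(t))=1+(t-t_1)Y-YE(t).
\]
Let $f(t)$ be the determinant of this bounded matrix. By Cramer's rule,
$\|(t-Z-E(t))^{-1}\|\le C/|f(t)|$.

The function $f$ is $C\gamma$-close in $C^m(J)$ to $f_0(t)=\det(1+(t-t_1)Y)$. This is
a polynomial of degree at most $m$ in $t-t_1$, with bounded coefficients and
$f_0(t_1)=1$. By Taylor's formula, $\max_{r\le m}|f_0^{(r)}(t)|\ge e^{-m-1}$ at every
$t\in J$. Hence, for small $\gamma$, the interval $J$ is a union of at most $C$
intervals, on each of which the real or the imaginary part of one derivative
$f^{(r)}$, $0\le r\le m$, has modulus at least $e^{-m-1}/4$.

We now use the classical sublevel estimate (see \cite{Py}): if a real function $u$
satisfies $|u^{(r)}|\ge c'>0$ on an interval, with $r\ge1$, then the set
$\{|u|\le\lambda\}$ has measure at most $C_r(\lambda/c')^{1/r}$. It shows that
$\{|f|\le\lambda\}$ has measure at most $C\lambda^{1/m}$. Take $\lambda=C/X$.
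\end{proof}

\subsection{Proof of Theorem \ref{th:nf}}

At step $p$ we put $L=L_p$, and we write $Y\preccurlyeq Y'$ if $|Y|\le L^qY'$ with an
exponent $q$ that depends only on $d$, and not on $P$. Constants $C$ are absorbed in
this notation, since $L\ge L_0$ is large. Only finitely many exponents $q$ occur in
this subsection and the next. We choose $P$ last, so large that each factor $L^q$ is
at most $\eps_p^{-1/10}$, and then we choose $\eps_*$.

The $p$th system will be defined on $D(s_p)\times Q_p^{h_p}$, where $s_0=\sigma$ and
$s_{p+1}=s_p-L_p^{-1/2}>\sigma/2$. We start from $\Phi_0=\mathrm{id}$; the initial
defect is at most $C\eps$ by Cauchy's estimate. We show by induction that step $p$
changes $\Phi,F,G,A$ by amounts $\preccurlyeq\eps_p$ and leaves a defect
$\preccurlyeq\eps_p^2$. This gives (a).

\emph{Step 1: the parameters.} Suppose that the $p$th system has been constructed.
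For $r<p$, the increment $B_r=A_{r+1}-A_r$ is analytic on $Q_{r+1}^{h_{r+1}}$. Take a
smooth function $\chi_r$ on $\bbR^d$ that equals $1$ within distance $h_{r+1}/2$ of
$Q_{r+1}$, vanishes beyond distance $3h_{r+1}/4$, and has $C^m$-norm at most
$Ch_{r+1}^{-m}$. By Cauchy's estimates and the choice of $P$, both
$\|\chi_rB_r\|_{C^m}$ and the norm of $\partial_\omega B_r$ on $Q_{r+1}^{h_{r+1}/2}$
are at most $\eps_r^{9/10}$. This proves (b), with $E_p=\sum_{r<p}\chi_rB_r$.

Let $Q_{p+1}$ be the set of $\omega\in Q_p$ such that
\begin{equation}\label{eq:div}
\|(\ii k\cdot\omega-\ad\widehat A_p(\omega))^{-1}\|\le L^a
\qquad\text{for all }k\in\bbZ^d,\ 0<|k|_1\le L .
\end{equation}
Here $\ad\widehat A=[\widehat A,\cdot]$ acts on the $m$-dimensional space of
$3d\times3d$ matrices with the Hilbert--Schmidt norm. The operator
$\ad\widehat A_0$ is $\kappa^2$-diagonalizable.

Given $k$, choose $l$ with $k_l\ne0$ and fix all components of $\omega$ except
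$\omega_l$. The variable $t=k\cdot\omega$ runs over an interval of length at most
$|k_l|$. Cut it into $|k_l|$ equal parts and apply Lemma \ref{lem:det} with
$Z=-\ii\ad\widehat A_0$ and $E=-\ii\ad\widehat E_p$. By Fubini's theorem, this $k$
excludes a volume of at most $CL^{-a/m}=CL^{-d-1}$. Hence
$\vol(Q_p\setminus Q_{p+1})\le C/L_p$, and the sum over $p$ is at most $C/L_0$.

By (b), the operator $\ii k\cdot\omega-\ad\widehat A_p$ changes by at most
$CLh_{p+1}\le CL^{-a-1}$ when $\omega$ moves by $h_{p+1}$. So \eqref{eq:div} holds on
$Q_{p+1}^{h_{p+1}}$ with $2L^a$ in place of $L^a$. Let $e$ be a unit coordinate
vector of the $I$-space. Then $[\widehat A,ve^\top]=(\widehat Av)e^\top$ and
$\widehat Ae=0$. Therefore the same bound holds for
$(\ii k\cdot\omega-\widehat A_p)^{-1}$ and for $(k\cdot\omega)^{-1}$.

\emph{Step 2: the homological equations.} We drop the index $p$ from $A,F,G$ and put
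$\cF=I+F$. Let $F^0,F^1$ be the values of $\cF,\cF_w$ at $w=0$, and let $G^0,G^1,G^2$
be those of $G,G_w,G_{ww}$. Let $\partial=\omega\cdot\partial_\theta$, and let
$\Gamma$ be the truncation of Fourier series to $|k|_1\le L$. We solve in turn
\begin{align}
\partial v-\widehat Av&=\Gamma G^0,\label{eq:h1}\\
\partial u&=\Gamma(F^0+F^1v),\label{eq:h2}\\
\partial V-[\widehat A,V]&=\Gamma W-\langle W\rangle,\qquad
W=G^1+G^2v-v_\theta F^1 .\label{eq:h3}
\end{align}
The nonzero harmonics are found by Step 1. We examine the means.

The vector $\langle G^0\rangle$ is fixed by all $R_\varphi$, so it lies in the
$I$-space. By reversibility it is also fixed by $-S$. Hence $\langle G^0\rangle=0$,
and $\langle v\rangle$ may be any vector of the $I$-space. On that space
$\langle F^1\rangle$ is $C\eps^{1/2}$-close to the identity. So there is a unique
choice of $\langle v\rangle$ for which $\langle F^0+F^1v\rangle=0$, and then
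\eqref{eq:h2} is solvable. We take $\langle u\rangle=0$ and $\langle V\rangle=0$.

The solutions are unique with these normalizations, so they inherit the symmetries.
The function $u$ is odd and invariant under $\theta\mapsto\theta+\varphi\one$, and
\begin{gather*}
v(\theta+\varphi\one)=R_\varphi v(\theta),\qquad v(-\theta)=Sv(\theta),\\
W(\theta+\varphi\one)=R_\varphi W(\theta)R_{-\varphi},\qquad W(-\theta)=-SW(\theta)S,\\
V(\theta+\varphi\one)=R_\varphi V(\theta)R_{-\varphi},\qquad V(-\theta)=SV(\theta)S.
\end{gather*}
Thus $\langle W\rangle$ commutes with all $R_\varphi$ and anticommutes with $S$. The
first property removes its blocks between $I$ and $(\xi,\eta)$ and makes it complex
linear in $z$. The second removes its $I$-block and makes it purely imaginary in $z$.
So $\langle W\rangle=\widehat B$, where $B$ is real for real $\omega$.

The functions $u,v,V$, their derivatives in $\theta$, and $B$ are
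$\preccurlyeq\eps_p$. On a strip narrower by $L^{-1/2}/2$, the parts discarded by
$\Gamma$ are at most $L^q\exp(-L^{1/2}/2)\le\eps_p^2$.

\emph{Step 3: the new system.} Let
$\Psi(\phi,y)=(\phi+u(\phi),\,y+v(\phi)+V(\phi)y)$. This change of variables is
admissible and maps $D(s_{p+1})$ into $D(s_p-L^{-1/2}/2)$. Put
$\Phi_{p+1}=\Phi_p\circ\Psi$ and $A_{p+1}=A+B$. By \eqref{eq:h1}--\eqref{eq:h3}, the
new system is $\dot\phi=\omega+\cF^+$, $\dot y=\widehat A_{p+1}y+G^+$, where
\begin{align*}
\cF^+&=(1+u_\phi)^{-1}\bigl[\cF\circ\Psi-\Gamma(F^0+F^1v)\bigr],\\
G^+&=(1+V)^{-1}\bigl[G\circ\Psi-\Gamma G^0-(\Gamma W)y-V\widehat By
-(v_\phi+V_\phi y)\cF^+\bigr].
\end{align*}
The possibly large quantities $\omega$ and $A$ do not occur as factors in these
formulae. Cauchy's estimates give $\cF^+-\cF\preccurlyeq\eps_p$ and
$G^+-G\preccurlyeq\eps_p$.

Recall that $F^0,G^0,G^1\preccurlyeq\eps_p$. Up to errors $\preccurlyeq\eps_p^2$, we
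therefore have, at $y=0$,
\[
\cF\circ\Psi=F^0+F^1v,\qquad G\circ\Psi=G^0,\qquad (G\circ\Psi)_y=G^1+G^2v .
\]
It follows that $\cF^+(\phi,0)$ and $G^+(\phi,0)$ are $\preccurlyeq\eps_p^2$. Since
$\cF^+_y(\phi,0)-F^1\preccurlyeq\eps_p$, the derivative $G^+_y(\phi,0)$ equals
$G^1+G^2v-v_\phi F^1-\Gamma W=W-\Gamma W$ up to an error $\preccurlyeq\eps_p^2$. So
the new defect is $\preccurlyeq\eps_p^2$, and hence at most $\eps_{p+1}$. This
completes the induction.

\emph{Step 4: proof of {\rm(c)} and {\rm(d)}.} At $p=0$ we have $G^2=O(\eps)$, and
$F^1$ differs from a constant matrix by $O(\eps)$. As $\langle v_\theta\rangle=0$,
this gives $\widehat B_0-\langle G^1\rangle\preccurlyeq\eps^2$. The later increments
add up to at most $C\eps_1^{9/10}=C\eps^{27/20}$. This proves (c).

For $\omega\in\bigcap Q_p$, rational independence follows from Step 1. The maps
$\Phi_p$ converge uniformly on $D(\sigma/4)$ and the defects tend to zero. So
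$\phi\mapsto\lim\Phi_p(\phi,0)$ is the torus in (d). \qed

\subsection{Proof of Theorem \ref{th:per}}

Let $p\ge0$ be the least integer with $T<L_{p+1}^{b+1}$. Then $T\preccurlyeq1$, and
$1/T\le h_p/L_p$ if $p\ge1$. We work with the $p$th system.

\emph{Step 1: the exceptional set.} First exclude the points of $Q\cap\cR_T$ at
distance at least $h_p/2$ from $Q_p$. There are none if $p=0$. If $p\ge1$, attach to
each such point $\omega$ the $(d-1)$-dimensional cube
\[
\{\omega':\ \omega'_1=\omega_1,\ |\omega'_l-\omega_l|<\pi/T\text{ for }l\ge2\}.
\]
These cubes are disjoint, miss $Q_p$, and lie within distance $C/T$ of $Q$. The
volume of their union equals the measure $\mes_T$ of the excluded set. So this
measure is at most $\vol(Q\setminus Q_p)+C/T\le C/L_0$.

Next put $X=(TL_p)^d$ and exclude the points at which
\begin{equation}\label{eq:mel}
\|(\omega_1+2\pi l/T-A_0-E_p(\omega))^{-1}\|\le X\qquad\text{for all }l\in\bbZ
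\end{equation}
fails. Consider the part of one line of $\cR_T$ that lies in $Q$. For at most $CT$
values of $l$ does $\omega_1+2\pi l/T$ come within distance $1$ of the spectrum of
$A_0$. For the other $l$, the norm in \eqref{eq:mel} is at most $2\kappa$ divided by
the distance to the spectrum. By Lemma \ref{lem:det}, we exclude an
$\omega_1$-length of at most $CTX^{-1/d}=C/L_p$ on this line. At most $CT^{d-1}$
lines meet $Q$, so the excluded measure is again at most $C/L_0$.

At the remaining points $A_p=A_0+E_p$, and
\begin{equation}\label{eq:sum}
\sum_{l\in\bbZ}\|(\omega_1+2\pi l/T-A_p)^{-1}\|^2\le CTX^2\preccurlyeq1 .
\end{equation}

\emph{Step 2: the linear problem.} The curve
$\vartheta(t)=\beta+(\omega-\omega_1\one)t$ in $\bbT^d$ is $T$-periodic and odd. We
look for a solution of the form $\theta=\beta+\omega t+\psi(t)$,
$w=R_{\omega_1t}y(t)$. Here $(\psi,y)$ lies in the space $\mathcal B$ of continuous
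$T$-periodic functions with $\psi(-t)=-\psi(t)$ and $y(-t)=Sy(t)$, with the supremum
norm. By rotation invariance, the equations become
\begin{equation}\label{eq:rot}
\dot\psi-F^1(\vartheta)y=f,\qquad \dot y-\widehat{(A_p-\omega_1)}\,y=g,
\end{equation}
where
\begin{equation}\label{eq:fg}
f=\cF_p(\vartheta+\psi,y)-F^1(\vartheta)y,\qquad g=G_p(\vartheta+\psi,y).
\end{equation}
For $(\psi,y)\in\mathcal B$, the function $f$ is even and $g(-t)=-Sg(t)$.

Regard any continuous $T$-periodic $f,g$ with these parities as given. The
$z$-component of \eqref{eq:rot} reads $\ii(\omega_1+2\pi l/T-A_p)z_l=g_{z,l}$ for
the Fourier coefficients. By \eqref{eq:sum} and the Cauchy--Schwarz inequality, it
has a unique periodic solution, and $z\preccurlyeq|g|$. By uniqueness,
$z(-t)=\overline{z(t)}$.

The $I$-component of $g$ is odd, so it determines an even periodic function $I(t)$
up to a constant. On the $I$-space, $F^1$ is $C\eps^{1/2}$-close to the identity. So
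exactly one choice of the constant makes the time average of $F^1(\vartheta)y+f$
vanish. Then $\psi$ is the odd primitive of this function. Each integration costs a
factor $T\preccurlyeq1$. Thus \eqref{eq:rot} has a unique solution in $\mathcal B$,
and its norm is $\preccurlyeq|f|+|g|$.

\emph{Step 3: contraction.} The defect is at most $C\eps_p$. So the map
$(\psi,y)\mapsto(f,g)$ given by \eqref{eq:fg} has norm at most $C\eps_p$ at zero, and
Lipschitz constant at most $C\eps_p^{1/2}$ on the ball of radius $\eps_p^{1/2}$ in
$\mathcal B$. The solution operator of Step 2 has norm at most $\eps_p^{-1/10}$. The
composition of the two is therefore a contraction of this ball.

Its fixed point is a symmetric $(T,\omega_1T)$-periodic solution. The derivative of
the contraction has norm less than $1$, so the variational equations have no nonzero
solution in $\mathcal B$. This is nondegeneracy. It remains to apply $\Phi_p$. \qed

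\section{Reducing the $N+1$ body problem to a system of the form \eqref{eq:sys}}
\label{sec:red}

In this section the constants $C$, $\sigma$ and those in $O(\cdot)$ depend only on
$N$ and $c$. The symbol $o(1)$ denotes a quantity that tends to zero with
$\max(\mu,\nu,\varpi)$, uniformly in the masses, the frequencies and the phase
variables.

\subsection{Equations of motion and Kepler elements}

Put $K(x)=-x/|x|^3$, let $K'$ be its derivative, and put
$\rho=\max_i(\varpi^2M_i/(1+M_i))^{1/3}\le\varpi^{2/3}$.

\begin{Lem}\label{lem:eq}
In a fixed complex neighbourhood of the generating configurations, Newton's
equations take the form
\begin{align}
\ddot x_{i0}&=K(x_{i0})+O(\mu+\rho),\label{eq:pl}\\
\varpi^2\ddot x_{ij}&=K(x_{ij})+\sum_{l\ge1,\ l\ne j}\frac{m_{il}}{M_i}
\bigl[K(x_{ij}-x_{il})+K(x_{il})-K(x_{ij})\bigr]\notag\\
&\qquad+\varpi^2\Bigl[\frac{K'(x_{i0})x_{ij}}{1+M_i}+O(\mu+\rho)\Bigr]\qquad(j\ge1).
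\label{eq:sat}
\end{align}
The remainders are analytic functions of $x$, equivariant under rotations and
reflections.
\end{Lem}

\begin{proof}
By \eqref{eq:x}, $r_{ij}-r_0=(1+M_i)^{1/3}(x_{i0}+O(\rho))$ for all $j\ge0$. By
\eqref{eq:D}, bodies belonging to different planets stay a fixed distance apart. The
internal forces do not act on $\mathbf c_i$, so
\[
\ddot{\mathbf c}_i-\ddot r_0=(1+M_i)\sum_{j\ge0}\frac{m_{ij}}{M_i}K(r_{ij}-r_0)+O(\mu).
\]
Since $K$ is homogeneous of degree $-2$, this gives \eqref{eq:pl}.

Put $\lambda=(\varpi^2M_i)^{1/3}$. The internal forces contribute to
$\ddot x_{ij}=(\ddot r_{ij}-\ddot r_{i0})/\lambda$ the amount
\[
\lambda^{-3}\Bigl((m_{i0}+m_{ij})K(x_{ij})
+\sum_{l\ge1,\ l\ne j}m_{il}[K(x_{ij}-x_{il})+K(x_{il})]\Bigr),
\]
which gives the first line of \eqref{eq:sat}. An external body of mass $m'$ at the
point $r'$ contributes $m'\int_0^1K'(r_{i0}-r'+s\lambda x_{ij})x_{ij}\,ds$. For the
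Sun this equals $K'(x_{i0})x_{ij}/(1+M_i)+O(\rho)$. For the other bodies it is
$O(\mu)$.
\end{proof}

We use the classical nonsingular elements of the Kepler problem $x''=K(x)$. They are
the mean longitude $\theta$, the signed mean motion $\Omega+I$, and the eccentricity
vector $z\in\bbC$. For $\Omega\ne0$ they are analytic coordinates near the circular
orbit $I=z=0$, on which $x=|\Omega|^{-2/3}e^{\ii\theta}$. The Kepler flow is
$\theta'=\Omega+I$, $I'=z'=0$. A perturbing acceleration adds terms that are linear
in this acceleration. Rotations act by
$(\theta,I,z)\mapsto(\theta+\varphi,I,e^{\ii\varphi}z)$, and the involution
$(x,x')\mapsto(\bar x,-\bar x')$ acts by $(\theta,I,z)\mapsto(-\theta,I,\bar z)$.

For the planets we take these elements in the time $t$. For the satellites we take
them in the fast time $\tau=t/\varpi$, and a prime denotes $d/d\tau$. Fix $\sigma>0$
so small that Lemma \ref{lem:eq} applies when the elements of each body lie in
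$D(\sigma)$ and $(\Omega_{ij})$ is within complex distance $2\sigma$ of the set
\eqref{eq:D}.

The \emph{$i$th internal system} is obtained by omitting the second line of
\eqref{eq:sat}. In the elements and the time $\tau$, it is an admissible system
\eqref{eq:sys} with $d=n_i$, parameter $\Omega=(\Omega_{i1},\dots,\Omega_{in_i})$,
$A=0$ and $|F|,|G|\le C\nu_i$. Let $\cD_i$ be the set of values of $\Omega$ allowed
by \eqref{eq:D}.

\subsection{The secular matrix of a satellite system}

Let $n_i\ge2$. We omit the index $i$ from the frequencies and the elements. Put
$\widetilde m_l=m_{il}/(\nu_iM_i)$. The vector $\widetilde m$ belongs to the compact
set $\mathcal M=\{\widetilde m\in[0,1]^{n_i}:\max_l\widetilde m_l=1\}$. Let
$a_j=|\Omega_j|^{-2/3}$ and $\zeta_{jl}=\min(a_j,a_l)/\max(a_j,a_l)$.

We recall the Laplace--Lagrange computation \cite[Chapters 6, 7]{MD}. Suppose the
perturbing acceleration of the $j$th body is the gradient of a function with mean
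value $U$ over the mean longitudes. Then, to first order in the eccentricities, the
mean value of $z_j'$ is $2\ii\,\Omega_j^{-1}a_j^{-2}\,\partial U/\partial\bar z_j$.
The quadratic part of the mean of $1/|x_j-x_l|$, which does not depend on the
directions of revolution, is
\[
\frac{\zeta_{jl}}{8\max(a_j,a_l)}\Bigl(b^{(1)}_{3/2}(\zeta_{jl})(|z_j|^2+|z_l|^2)
-2b^{(2)}_{3/2}(\zeta_{jl})\,\mathrm{Re}\,z_j\bar z_l\Bigr).
\]
The Laplace coefficients are analytic on $[0,1)$, and
$b^{(1)}_{3/2}(\zeta)=3\zeta+O(\zeta^3)$, $b^{(2)}_{3/2}(\zeta)=O(\zeta^2)$.

The other two terms in the sum in \eqref{eq:sat} contribute nothing. Indeed, $K(x_l)$
has zero mean along a Kepler orbit, and the mean of $1/|x_j|$ does not depend on
$z_j$. Thus the internal system satisfies
$\langle G_w(\theta,0,\Omega)\rangle=\nu_i\widehat\Lambda$, where the matrix
$\Lambda=\Lambda(\widetilde m,\Omega)$ has entries
\[
\Lambda_{jj}=\sum_{l\ne j}\gamma_{jl}b^{(1)}_{3/2}(\zeta_{jl}),\quad
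\Lambda_{jl}=-\gamma_{jl}b^{(2)}_{3/2}(\zeta_{jl}),\quad
\gamma_{jl}=\frac{\widetilde m_l\,\Omega_ja_j\zeta_{jl}}{4\max(a_j,a_l)} .
\]

The next lemma uses the limit of widely spaced orbits, a standard device in the
planetary problem (see \cite{F}). We need it also when some masses vanish.

\begin{Lem}\label{lem:sec}
For every $\delta_1>0$ there are $\kappa\ge1$ and $\gamma>0$ with the following
property. For each $\widetilde m\in\mathcal M$ and all $\Omega\in\cD_i$ outside a set
of volume at most $\delta_1$, every matrix within distance $\gamma$ of
$\Lambda(\widetilde m,\Omega)$ is $\kappa$-diagonalizable.
\end{Lem}

\begin{proof}
Let $\Delta(\widetilde m,\Omega)$ be the discriminant of the characteristic
polynomial of $\Lambda$. Fix $\widetilde m$, the signs of the $\Omega_j$ and the
order of the $a_j$. The corresponding set of $\Omega$ is connected, and $\Delta$ is
analytic on it. We claim that $\Delta$ does not vanish identically there.

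Take $a_j=s^{e_j}$, where the $e_j$ are rationally independent and have the
prescribed order, and let $s\to\infty$. The $l$th term of $\Lambda_{jj}$ is
asymptotic to $\frac34\widetilde m_l(\mathrm{sgn}\,\Omega_j)s^{e_{jl}}$, where
\[
e_{jl}=\tfrac32e_j-3e_l\ \text{ if }e_j<e_l,\qquad
e_{jl}=-\tfrac72e_j+2e_l\ \text{ if }e_j>e_l .
\]
These exponents are different for different ordered pairs $(j,l)$. So the nonzero
diagonal entries have pairwise different orders of magnitude, and
$\sum_{l\ne j}|\Lambda_{jl}|/|\Lambda_{jj}|\to0$ for each of them. Since some
$\widetilde m_l$ equals $1$, at most one diagonal entry vanishes, and then its whole
row vanishes. Hence the Gershgorin discs are disjoint for large $s$. This proves the
claim.

It follows that the volume of
$\{\Omega\in\cD_i:|\Delta(\widetilde m,\Omega)|\le\lambda\}$ decreases to zero as
$\lambda\downarrow0$. This volume is an upper semicontinuous function of
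$\widetilde m$, so by Dini's theorem the convergence is uniform on $\mathcal M$. Fix
$\lambda>0$ for which the volume is at most $\delta_1$ for all $\widetilde m$. The
matrices $\Lambda$ with $|\Delta|\ge\lambda$ form a compact set of matrices with
simple spectrum. A neighbourhood of this set consists of $\kappa$-diagonalizable
matrices, for some $\kappa$.
\end{proof}

\subsection{Normalizing the internal systems}

From now on $\delta_1>0$ is fixed, and $\kappa$ is the largest of the numbers given
by Lemma \ref{lem:sec} (with $\kappa=1$ if all $n_i\le1$). We assume that
$\max(\mu,\nu,\varpi)$ is small in terms of $N$, $c$ and $\delta_1$.

\begin{Lem}\label{lem:int}
For each $i$ with $n_i\ge1$ there is a set $\cE_i\subset\cD_i$ of volume at most
$2\delta_1$ with the following property. Let $\Omega^*\in\cD_i\setminus\cE_i$. For
complex $\Omega$ with $|\Omega-\Omega^*|<\varpi^{1/2}$, there is an admissible change
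of variables, $o(1)$-close to the identity on $D(\sigma/2)$, that brings the $i$th
internal system to the form \eqref{eq:sys} with
\[
F,\ G,\ A,\ \partial_\Omega A=o(1),\qquad \text{defect }O(\varpi^3),
\]
and with $A(\Omega^*)$ $\kappa$-diagonalizable.
\end{Lem}

\begin{proof}
If $\nu_i\le\varpi^3$, in particular if $n_i=1$, take the identity and
$\cE_i=\varnothing$.

Let $\nu_i>\varpi^3$. Cover $\cD_i$ by a bounded number of cubes of diameter at most
$\sigma$ that meet it. In each cube apply Theorem \ref{th:nf} with $A_0=0$ and
$\eps=C\nu_i\ge\nu_i$. Let $p$ be the least integer with $\eps_p\le\varpi^3$. Then
$p\ge1$ and $\eps_p>\varpi^{9/2}$. Since $P\ge18b$, we get
\[
h_p=\eps_p^{b/P}>\varpi^{1/4}>2\varpi^{1/2}.
\]
Let $\cE_i$ consist of the points of $\cD_i$ that lie in one of the sets
$Q\setminus Q_p$ or in the exceptional set of Lemma \ref{lem:sec}. Its volume is at
most $\delta_1+o(1)$.

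For $\Omega^*\notin\cE_i$ we use $\Phi_p$. The estimates follow from parts (a) and
(b) of Theorem \ref{th:nf}. By part (c),
$A_p(\Omega^*)/\nu_i=\Lambda(\widetilde m,\Omega^*)+O(\nu_i^{1/3})$. So
$A_p(\Omega^*)$ is $\kappa$-diagonalizable by Lemma \ref{lem:sec}.
\end{proof}

\subsection{Passing to the slow time}

Divide the space of frequencies $\omega$ into equal cubes of diameter $\sigma$. Call
a cube $Q$ that meets $\cD$ \emph{good} if it contains a point $\omega^*\in\cD$ such
that $\Omega^*_i:=\varpi(\omega^*_{i1},\dots,\omega^*_{in_i})\notin\cE_i$ for every
$i$ with $n_i\ge1$.

\begin{Lem}[main lemma]\label{lem:main}
Let $Q$ be a good cube. On $D(\sigma/4)\times Q^{\sigma/4}$ there are variables
$(\theta,w)$ in which the $N+1$ body problem, in the time $t$, is an admissible
system \eqref{eq:sys} with $d=N$, with a constant real $\kappa$-diagonalizable matrix
$A$, and with $F,G=o(1)$. The change of variables respects the rotations and the
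involution. The Kepler elements differ from $\theta$ and $w$ by $o(1)$, except that
the elements $(I,z)$ of the satellites are themselves $o(1)$.
\end{Lem}

\begin{proof}
\emph{Step 1: the planets.} By \eqref{eq:pl}, the elements of the planets satisfy
$\dot\theta_{i0}=\omega_{i0}+I_{i0}+o(1)$ and $\dot w_{i0}=o(1)$. This is already the
required form.

\emph{Step 2: the tide.} Consider the acceleration $K'(x_{i0})x_{ij}/(1+M_i)$. Let
$g_j(\theta_{ij},x_{i0})$ be the rate of change of $w_{ij}=(I_{ij},z_{ij})$ that it
produces on the circular orbit $w_{ij}=0$. For fixed $x_{i0}$, the function $g_j$ has
zero mean in $\theta_{ij}$. Indeed, the rate of change of $I_{ij}$ is proportional to
the power of the force. Since $K'(x_{i0})$ is symmetric, this power is proportional
to the $\theta_{ij}$-derivative of the quadratic form of $K'(x_{i0})$ at $x_{ij}$.
The rate of change of $z_{ij}$ changes sign under
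$\theta_{ij}\mapsto\theta_{ij}+\pi$, because the position, the velocity and the force
all do. So there is a unique function $v_j(\theta_{ij},x_{i0})$ with zero mean in
$\theta_{ij}$ such that
\begin{equation}\label{eq:v}
\Omega_{ij}\,\partial v_j/\partial\theta_{ij}=g_j .
\end{equation}
It is analytic and bounded. It commutes with rotations, and
$v_j(-\theta_{ij},\bar x_{i0})=Sv_j(\theta_{ij},x_{i0})$.

\emph{Step 3: rescaling.} For $\omega\in Q^{\sigma/4}$, the parameter $\Omega$ of the
$i$th internal system is within $O(\varpi)$ of $\Omega_i^*$. Apply Lemma
\ref{lem:int}, and let $\theta,w$ now denote the new variables of the satellites of
the $i$th planet. On a smaller domain the change of variables is $o(1)$-close to the
identity together with its derivative. For $w=O(\varpi)$, the full equations
\eqref{eq:sat} therefore become
\[
\theta'=\Omega+I+F+O(\varpi^2),\qquad
w'=\widehat A(\Omega)w+G+\varpi^2(g+o(1)),\qquad g=(g_j).
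\]
Put $w=\varpi\widetilde w$ with $|\widetilde w|<\sigma$. By Lemma \ref{lem:int},
Cauchy's estimates and Taylor's formula,
\[
F(\theta,\varpi\widetilde w)=O(\varpi^3)+\varpi\,o(1),\qquad
G(\theta,\varpi\widetilde w)=O(\varpi^3)+\varpi^2o(1).
\]
Moreover $A(\Omega)/\varpi=A^{(i)}+o(1)$, where $A^{(i)}=A(\Omega_i^*)/\varpi$. Let
$\omega^{(i)}=\Omega/\varpi$. In the time $t$ we obtain
\[
\dot\theta=\omega^{(i)}+\widetilde I+o(1),\qquad
\dot{\widetilde w}=\widehat{A^{(i)}}\,\widetilde w+g+o(1).
\]

\emph{Step 4: removing the tide.} Substitute $\widetilde w=w^\circ+\varpi v$, where
$v=(v_j)$. We have $\dot x_{i0}=O(1)$ and $\dot\theta_{ij}=\Omega_{ij}/\varpi+O(1)$.
So \eqref{eq:v} gives $\frac d{dt}(\varpi v)=g+O(\varpi)$. Also
$\widehat{A^{(i)}}\varpi v=\widehat A(\Omega_i^*)v=o(1)$. Hence
\[
\dot\theta=\omega^{(i)}+I^\circ+o(1),\qquad
\dot w^\circ=\widehat{A^{(i)}}\,w^\circ+o(1).
\]
Together with Step 1, this is a system \eqref{eq:sys}. Its matrix is the direct sum
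of the $A^{(i)}$ and of a zero block for the planets, so it is
$\kappa$-diagonalizable. Every substitution we made commutes with the rotations and
the involution, so the system is admissible. The last assertion of the lemma is
clear from the substitutions.
\end{proof}

\section{Deriving Theorems \ref{th:main}--\ref{th:gap}}\label{sec:der}

\subsection{Proof of Theorem \ref{th:main}}

At most $C\varpi^{n-N}$ cubes meet $\cD$. Suppose such a cube is not good. Then, for
some $i$, its projection to the frequencies of the $i$th satellite system, multiplied
by $\varpi$, either lies in $\cE_i$ or meets the boundary of $\cD_i$. So there are at
most $C(\delta_1+\varpi)\varpi^{n-N}$ such cubes. For $T\ge1$, every cube has volume
and measure $\mes_T$ at most $C$. These constants depend only on $N$ and $c$. We
choose $\delta_1$ so that, for small $\varpi$, the cubes that are not good contribute
at most $\frac\delta2\vol\cD$ to either measure. This fixes $\kappa$.

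Now let $\eps_0$ be small. By Lemma \ref{lem:main}, Theorems \ref{th:nf} and
\ref{th:per} apply in every good cube, with $d=N$, with $\sigma/4$ in place of
$\sigma$, and with $\eps=o(1)$. In each good cube the exceptional set has measure
$o(1)$, uniformly in $T\ge1$. In total these sets contribute at most
$\frac\delta2\vol\cD$.

Along the solutions given by Theorem \ref{th:per} and Theorem \ref{th:nf}(d), the
Kepler elements satisfy $\theta=\beta+\omega t+o(1)$ and $(I,z)=o(1)$ for all $t$. So
these solutions are $\delta$-close to $x^\beta$. Symmetry, relative periodicity and
nondegeneracy are preserved by our changes of variables. This proves (A) and (B),
apart from the count, which is the next lemma. \qed

\begin{Lem}\label{lem:count}
A $\delta$-realized collection with $\delta<1$ gives at least $2^{N-2}$ solutions
that are distinct modulo rotations and time shifts.
\end{Lem}

\begin{proof}
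Let $k$ be a primitive integer vector proportional to $\omega-\omega_1\one\ne0$.
Since $k_1=0$, the vectors $\pi\one$ and $\pi k$ generate a subgroup of order $4$ in
$\{0,\pi\}^N$. Let $x,\widetilde x$ be the solutions corresponding to
$\beta,\widetilde\beta$, and suppose that $\widetilde x(t)=e^{\ii\varphi}x(t+t_0)$.
It suffices to show that $\widetilde\beta-\beta$ lies in this subgroup.

Both solutions are symmetric, so $x(t+2t_0)=e^{-2\ii\varphi}x(t)$. The polar angles
of the components of $x(t)$ differ from $\beta+\omega t$ by less than $\pi/2$ for all
$t$. Hence $2t_0\omega+2\varphi\one=2\pi l$ for some $l\in\bbZ^N$, and $l-l_1\one$ is
an integer multiple of $k$. Comparing the polar angles at $t=0$, we find that
$\widetilde\beta$ differs from $\beta+\omega t_0+\varphi\one=\beta+\pi l$ by less
than $\pi$ in each component, modulo $2\pi$. So $\widetilde\beta=\beta+\pi l$ in
$\bbT^N$.
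\end{proof}

\subsection{Proof of Theorem \ref{th:indiv}}\label{sub:indiv}

Fix $\varpi$, $T$ and $\omega$, and let $\max_iM_i$ and $\nu$ tend to zero. By Lemma
\ref{lem:eq}, the equations converge in $C^1$, uniformly in the mass ratios, to
\[
\ddot x_{i0}=K(x_{i0}),\qquad
\ddot x_{ij}=\varpi^{-2}K(x_{ij})+K'(x_{i0})x_{ij}.
\]
Take $x_{i0}=x_{i0}^\beta$. In the frame rotating with the $i$th planet, the second
equation is Hill's problem, as in \cite{K}.

We use the following classical facts (\cite{H1,H2}; see also
\cite[Chapter XII]{BrC}). For small $\omega_{i0}/\omega_{ij}$ of either sign, Hill's
problem has a symmetric solution $Y(t)$ of period
$T_0=2\pi/|\omega_{ij}-\omega_{i0}|$, the variational orbit. It depends analytically
on $\omega_{ij}$ and is $O(\varpi^2)$-close to the circular motion. Its multipliers
are $1$, $1$ and $\exp(\pm\ii(\omega_{ij}-g_{ij})T_0)$, where $g_{ij}$ satisfies
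\eqref{eq:g}. The function $-Y$ is also a solution. As $T/T_0$ is an integer, we
obtain for each $\beta\in\{0,\pi\}^N$ a symmetric $(T,\alpha)$-periodic solution of
the limit system that is $O(\varpi^2)$-close to $x^\beta$.

We check that this solution is nondegenerate. The variational equations are block
triangular, so it suffices to consider the diagonal blocks. For a satellite, a basis
of solutions in the rotating frame consists of $\dot Y$, the unbounded solution
$\partial Y/\partial\omega_{ij}$, and two solutions whose multipliers over the time
$T$ are $\exp(\pm\ii(\alpha-g_{ij}T))$. By \eqref{eq:nd}, the only $T$-periodic
solutions are the multiples of $\dot Y$. These satisfy the first condition in
\eqref{eq:per} with the opposite sign, so no nonzero one is symmetric. For a planet
the same argument applies to the circular Kepler orbit, with multipliers
$e^{\pm\ii\alpha}$. The implicit function theorem completes the proof. \qed

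\subsection{Existence of a gap: proof of Theorem \ref{th:gap}}

Write $x_1,x_2$ for $x_{10},x_{20}$. Then
\[
\ddot x_1=K(x_1)+\mu\bigl[K(x_1-x_2)+K(x_2)\bigr]+O(\mu^2).
\]
Suppose that a solution is $\delta$-close to $x^\beta$, and put
$\theta_l=\beta_l+\omega_lt$. The eccentricity vector of the first planet satisfies
$z_1=O(\delta)$. By rotation invariance and the inequality $\mu\le\delta$,
\[
\dot z_1=\mu\bigl(e^{\ii\theta_1}f(\theta_2-\theta_1)+O(\delta)\bigr),
\]
where $f$ is the analytic $2\pi$-periodic function obtained on the circular orbits.

The term $K(x_2)$ contributes only to the harmonics $\pm1$ of $f$. By the classical
expansion of the disturbing function \cite[Chapter 6]{MD}, the second Fourier
coefficient of $f$ therefore has modulus
\[
|f_2|=\omega_1\zeta\Bigl(2+\frac\zeta2\frac d{d\zeta}\Bigr)b^{(2)}_{1/2}(\zeta),
\qquad\zeta=(\omega_2/\omega_1)^{2/3}.
\]
The Laplace coefficient $b^{(2)}_{1/2}$ is a nonzero power series with nonnegative
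coefficients. For small $c_0$ the number $\zeta$ is close to $2^{-2/3}$. So $|f_2|$
is bounded below by a positive absolute constant.

Multiply the equation for $z_1$ by $e^{-\ii(2\theta_2-\theta_1)}$, average over
$[0,t]$, and let $t\to\infty$. Integration by parts bounds the left side by
$C\delta|\omega_1-2\omega_2|$. Since $\omega_1\ne\omega_2$, the right side is
$\mu(f_2+O(\delta))$. For small $\delta_0$ this gives
$|\omega_1-2\omega_2|\ge c_1\mu/\delta$, with an absolute constant $c_1>0$. Taking
$c_0\le c_1$, we reach a contradiction. \qed

\end{document}
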